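\documentclass[oneside,reqno,11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\usdim}{\overline{\mathrm{Sdim}}\,}
\newcommand{\lsdim}{\underline{\mathrm{Sdim}}\,}

\title{Entropy and Serre dimensions of phantom categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the categorical entropy of the Serre functor of Krah's phantom on the blow-up of the plane in ten very general points.
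In particular, its lower and upper Serre dimensions are $2$ and $5$.
We also prove that all nonzero objects of this phantom grow at the same exponential rate under the Serre functor, so it contains no fractional Calabi--Yau object.
These results follow from a formula for the orthogonals of a class of exceptional collections on surfaces, which also applies to fake projective planes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

An admissible subcategory $\cA$ of the derived category of a smooth projective variety $X$ has a distinguished autoequivalence, the {\em Serre functor} $S_\cA$.
Its {\em categorical entropy} $h_t(S_\cA)$ in the sense of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} is a function of $t\in\mathbb{R}$ which depends only on $\cA$.
The slopes of this function at $-\infty$ and $+\infty$ are the {\em lower} and {\em upper Serre dimensions} $\lsdim\cA$ and $\usdim\cA$ of Elagin--Lunts \cite{EL}.

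For $\cA=D^b(X)$ both dimensions equal $\dim X$.
For a proper subcategory they can differ, as Kuznetsov--Perry showed for residual categories.

\begin{thm}[\cite{KP}]\label{thm:KP}
Let $X$ be a smooth complex Fano complete intersection of index $i$ in a projective space, cut out by equations of degrees $d_1\geq\dots\geq d_k\geq2$.
Let $\mathcal{R}=\langle\cO_X,\dots,\cO_X(i-1)\rangle^\perp$.
Then
\begin{equation*}
\lsdim\mathcal{R}=\dim X-\frac{2i}{d_k},\qquad \usdim\mathcal{R}=\dim X-\frac{2i}{d_1}.
\end{equation*}
\end{thm}

A {\em phantom} is a nonzero admissible subcategory whose Grothendieck group and Hochschild homology vanish.
The first examples are due to Gorchinskiy--Orlov \cite{GO} and B\"ohning--Graf von Bothmer--Katzarkov--Sosna \cite{BBKS}.
Krah later found one on a rational surface.

Let $X$ be the blow-up of $\mathbb{P}^2$ in ten points.
Write $H$ for the pullback of a line, $E_1,\dots,E_{10}$ for the exceptional curves and $K$ for the canonical class.
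Put
\begin{equation}\label{eq:krah}
(M_1,\dots,M_{13})=(0,E_1,\dots,E_{10},H,2H),\quad d_i=-K\cdot M_i,\quad L_i=\cO_X(-M_i+2d_iK).
\end{equation}

\begin{thm}[\cite{Kra}]\label{thm:krah}
If the ten points are general, then $(L_1,\dots,L_{13})$ is an exceptional collection and $\cP=\langle L_1,\dots,L_{13}\rangle^\perp$ is a phantom.
\end{thm}

The entropy and the Serre dimensions are among the few numerical invariants that remain available for a phantom.
However, the usual ways to compute them do not apply.
The action on the Grothendieck group carries no information.
Theorem \ref{thm:KP} rests on a formula expressing a power of the Serre functor through a spherical twist, and we know of no such formula for a phantom.

The closest earlier results are the following.
Kuznetsov \cite{Kuz} gave a spectral sequence for the Hochschild cohomology of the orthogonal of an exceptional collection, and Krah applied it to $\cP$.
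Mattoo \cite{Mat} constructed explicit objects in a variant of $\cP$ and studied the morphisms between them.
To our knowledge, the first part of the following problem has not been solved for any phantom.

\begin{prob}\label{prob}
Compute the entropy of the Serre functor and the Serre dimensions of a phantom.
Decide whether it has nonzero objects which are periodic, up to shift, under the Serre functor.
\end{prob}

\subsection{Results}

We solve Problem \ref{prob} for Krah's phantom.
For objects $E,F$, put
\begin{equation*}
\varepsilon_t(E,F)=\sum_{a\in\mathbb{Z}}\dim\Hom(E,F[a])\,e^{-at}.
\end{equation*}
The answer involves the power series
\begin{gather*}
f_d=q\sum_{r=0}^{2d}\frac{(r+1)(2d-r)}{2}z^r+\sum_{r>2d}\frac{(r+1)(r-2d)}{2}z^r,\\
g_d=\frac{dz}{(1-z)^2}+\frac{z}{(1-z)^3},\qquad u=g_0-\frac{z}{1-z}.
\end{gather*}

\begin{thm}[Krah's phantom]\label{thm:A}
Assume that the ten points are very general.
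\begin{itemize}
\item[(1)] We have $h_t(S_\cP)=2t-\log\zeta(e^t)$, where $\zeta(q)$ is the unique $z\in(0,1)$ for which the following matrix has spectral radius $1$:
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
u&10f_1&f_3&f_6\\
g_1&u+9g_0&f_2&f_5\\
g_3&10g_2&u&f_3\\
g_6&10g_5&g_3&u
\end{pmatrix}.
\end{equation}
\item[(2)] We have $\lsdim\cP=2$ and $\usdim\cP=5$.
\item[(3)] For every split-generator $G$ and every nonzero object $F$ of $\cP$,
\begin{equation*}
\lim_{n\to\infty}\frac1n\log\varepsilon_t(G,S_\cP^nF)=h_t(S_\cP).
\end{equation*}
\item[(4)] No nonzero object $F$ of $\cP$ satisfies $S_\cP^aF\cong F[b]$ with $a\neq0$.
\end{itemize}
\end{thm}

This is a special case of a general formula.
Let $(L_1,\dots,L_m)$ be an exceptional collection of line bundles on a smooth projective surface $X$.
Extend it to a sequence $(L_j)_{j\in\mathbb{Z}}$ by $L_{j+m}=L_j\otimes\omega_X^{-1}$, and write $e^a_{jk}=\dim\Ext^a(L_j,L_k)$.

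\begin{dfn}\label{dfn:pure}
The collection is called {\em pure} if the following conditions hold.
\begin{itemize}
\item[(1)] There are real numbers $(w_j)_{j\in\mathbb{Z}}$ such that, for all $j<k$, the space $\Hom^*(L_j,L_k)$ is concentrated in degree $1$ if $w_j<w_k$, and in degree $2$ if $w_j\geq w_k$.
\item[(2)] We have $K_X^2\neq0$, and $e^2_{jk}\neq0$ for at least one pair $j<k$.
\item[(3)] The line bundles $L_j$ $(j\in\mathbb{Z})$ split-generate $D^b(X)$.
\end{itemize}
\end{dfn}

For a pure collection, put $c_{jk}(q)=e^1_{jk}+qe^2_{jk}$ if $j<k$, and $c_{jk}(q)=0$ otherwise.
By condition (1), these polynomials are determined by the Riemann--Roch formula.
Consider the $m\times m$ matrix
\begin{equation*}
C(z,q)=\Big(\sum_{r\geq0}c_{j,k+mr}(q)z^r\Big)_{1\leq j,k\leq m}.
\end{equation*}
For each $q>0$ there is a unique $z=\zeta(q)\in(0,1)$ at which its spectral radius is $1$ (see Lemma \ref{lem:chains}).

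\begin{thm}[Entropy formula]\label{thm:B}
Let $(L_1,\dots,L_m)$ be a pure collection and $\cA=\langle L_1,\dots,L_m\rangle^\perp$.
Then $\cA\neq0$.
For every split-generator $G$ and every nonzero object $F$ of $\cA$, we have
\begin{equation*}
\lim_{n\to\infty}\frac1n\log\varepsilon_t(G,S_\cA^nF)=h_t(S_\cA)=2t-\log\zeta(e^t).
\end{equation*}
\end{thm}

A {\em chain} from $j$ to $k$ is a sequence $j=j_0<j_1<\dots<j_l=k$ such that $\Hom^*(L_{j_{s-1}},L_{j_s})\neq0$ for all $s$.
Each step of a chain has degree $1$ or $2$, namely the degree in which this space lives.
Let $\gamma$ be the supremum, over all $r\geq1$ and all chains from $1$ to $1+mr$, of the number of steps of degree $2$ divided by $r$.

\begin{cor}\label{cor:C}
Let $\cA$ be as in Theorem \ref{thm:B}.
\begin{itemize}
\item[(1)] We have $\lsdim\cA=2$ and $\usdim\cA=2+\gamma>2$.
\item[(2)] The number $\exp h_0(S_\cA)$ is an algebraic integer greater than $1$, and $\exp h_t(S_\cA)$ is an algebraic function of $e^t$.
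\item[(3)] No nonzero object $F$ of $\cA$ satisfies $S_\cA^aF\cong F[b]$ with $a\neq0$.
In particular, $\cA$ has no spherical objects, $\mathbb{P}$-objects or point objects.
\end{itemize}
\end{cor}

\begin{rmk}
Chains in the sequence $(L_j)$ which span one period already occur in Kuznetsov's spectral sequence \cite{Kuz}.
The description of powers of the Serre functor by iterated mutations is also standard; see \cite{KP}.
Our upper bound comes from iterating the triangle which defines a twist functor, as in the work of Ouchi \cite{Ouc} and Kim \cite{Kim} on spherical twists.
The twists used here are not equivalences, and the main work is to show that the bound is attained by every nonzero object.
This uniformity is analogous to the pseudo-Anosov property of \cite{FFHKL}, which is formulated with stability conditions and so does not apply to a phantom.
\end{rmk}

\subsection{Structure of the paper}

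Section \ref{sec2} fixes the definitions, expresses $S_\cA^{-n}$ through twist functors and counts chains.

Section \ref{sec3} contains the proof of Theorem \ref{thm:B}.
We show that the multiplicities in the successive twists satisfy a linear recursion, up to an error of quadratic size in a bounded range of degrees.
We then show that every nonzero object eventually leaves this range.

Section \ref{sec4} deduces Corollary \ref{cor:C}.

Section \ref{sec5} treats the examples.
We check that Krah's collection is pure, which gives Theorem \ref{thm:A}, and we obtain a closed formula for fake projective planes.

\subsection{Conventions}

The ground field is $\mathbb{C}$ and all functors are derived.
We write $\Hom^a(E,F)=\Hom(E,F[a])$, and $\cH^p$ for cohomology sheaves.
The orthogonal $\mathcal{B}^\perp$ consists of the objects $F$ with $\Hom^*(E,F)=0$ for all $E\in\mathcal{B}$.
A set of objects {\em split-generates} a triangulated category if no proper thick subcategory contains it.

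\section{Preliminaries}\label{sec2}

\subsection{Entropy and Serre dimensions}

Let $\cA$ be a nonzero admissible subcategory of the derived category of a smooth projective variety.
It is smooth and proper, so it has a split-generator and a Serre functor.
We use categorical entropy only through the following formula.

\begin{thm}[\cite{DHKK}, Section 2]\label{thm:DHKK}
For every split-generator $G$ of $\cA$,
\begin{equation*}
h_t(S_\cA)=\lim_{n\to\infty}\frac1n\log\varepsilon_t(G,S_\cA^nG).
\end{equation*}
\end{thm}

By \cite{EL}, the Serre dimensions are given by
\begin{equation}\label{eq:sdim}
\lsdim\cA=\lim_{t\to-\infty}\frac{h_t(S_\cA)}{t},\qquad
\usdim\cA=\lim_{t\to+\infty}\frac{h_t(S_\cA)}{t}.
\end{equation}

The function $\varepsilon_t$ is subadditive on exact triangles in each variable.
Hence, for two split-generators $G,G'$ and a fixed $t$, the functions $\varepsilon_t(G,-)$ and $\varepsilon_t(G',-)$ are bounded by constant multiples of each other.
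So the limit in Theorem \ref{thm:B} does not depend on $G$.

\subsection{Twist functors}

From here to the end of Section \ref{sec4}, we fix a pure collection $(L_1,\dots,L_m)$ on a surface $X$.
We put $\omega=\omega_X$ and $\cA=\langle L_1,\dots,L_m\rangle^\perp$.

For $j\in\mathbb{Z}$ and $E\in D^b(X)$, let $T_jE$ be the cone of the evaluation map $\Hom^*(L_j,E)\otimes L_j\to E$.
Then
\begin{equation}\label{eq:conj}
T_j(E\otimes\omega^{-1})\cong(T_{j-m}E)\otimes\omega^{-1}.
\end{equation}
Given $F\in D^b(X)$, put $F_1=F$ and $F_j=T_jF_{j+1}$ for $j\leq0$.
Thus we have exact triangles
\begin{equation}\label{eq:twist}
V_j\otimes L_j\to F_{j+1}\to F_j\to V_j\otimes L_j[1],\qquad V_j=\Hom^*(L_j,F_{j+1}).
\end{equation}
Let $\pi:D^b(X)\to\cA$ be the left adjoint of the inclusion.

\begin{lem}\label{lem:serre}
We have $\pi E\cong T_1\cdots T_mE$ for all $E\in D^b(X)$.
If $F\in\cA$, then
\begin{equation*}
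S_\cA^{-n}F\cong F_{1-mn}\otimes\omega^{-n}[-2n]\qquad(n\geq0).
\end{equation*}
\end{lem}

\begin{proof}
As the collection is exceptional, $T_1\cdots T_mE$ lies in $\cA$.
The cone of $E\to T_1\cdots T_mE$ lies in $\langle L_1,\dots,L_m\rangle$.
This gives the first claim.

For $E,E'\in\cA$, Serre duality on $X$ gives
\begin{equation*}
\Hom(\pi(E\otimes\omega^{-1})[-2],E')\cong\Hom(E\otimes\omega^{-1}[-2],E')\cong\Hom(E',E)^\vee.
\end{equation*}
Therefore $S_\cA^{-1}E\cong T_1\cdots T_m(E\otimes\omega^{-1})[-2]$.
The second claim follows from \eqref{eq:conj} by induction on $n$.
\end{proof}

\subsection{Chains}

For $j<k$, define a polynomial with nonnegative integer coefficients by
\begin{equation*}
p_{jk}(q)=\sum_{j=j_0<\dots<j_l=k}c_{j_0j_1}(q)\cdots c_{j_{l-1}j_l}(q).
\end{equation*}
Put $p_{jj}=1$, and $p_{jk}=0$ for $j>k$.
Both $c_{jk}$ and $p_{jk}$ are unchanged when $m$ is added to both indices.
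For $q>0$ we have
\begin{equation}\label{eq:p}
p_{jl}=\sum_{j<k\leq l}c_{jk}p_{kl}\quad(j<l),\qquad p_{jl}\geq p_{jk}p_{kl}\quad(j\leq k\leq l).
\end{equation}

Let $b=2$ if $K_X^2>0$, and $b=1$ if $K_X^2<0$.
By Riemann--Roch, $\chi(L_j,L_{k+mr})=K_X^2r^2/2+O(r)$.
With Definition \ref{dfn:pure} (1) and (2), this gives
\begin{equation}\label{eq:quad}
\frac{e^b_{jk}}{(k-j)^2}\to\frac{|K_X^2|}{2m^2}>0\quad\text{as }k-j\to\infty,
\end{equation}
and $e^{3-b}_{jk}=0$ when $k-j$ is large.

\begin{lem}\label{lem:chains}
Let $q>0$.
There is a unique $z=\zeta(q)\in(0,1)$ at which $C(z,q)$ has spectral radius $1$.
Moreover,
\begin{equation*}
\frac{m}{k-j}\log p_{jk}(q)\to-\log\zeta(q)\quad\text{as }k-j\to\infty.
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{eq:quad}, every entry of $C(z,q)$ is finite and strictly increasing on $0\leq z<1$, and tends to infinity as $z\to1$.
The matrix $C(0,q)$ is strictly upper triangular.
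By the Perron--Frobenius theorem, the spectral radius increases strictly and continuously from $0$ to $\infty$.
This proves the first claim.

The sequence $\log p_{1,1+mr}$ is superadditive by \eqref{eq:p}, and finite for large $r$ by \eqref{eq:quad}.
So $\frac1r\log p_{1,1+mr}$ has a limit $\lambda\in(-\infty,\infty]$ by Fekete's lemma.
Choose $s\geq1$ with $p_{j,k+ms}>0$ for all $1\leq j,k\leq m$.
For such $j,k$ and $r\geq1$, we have
\begin{align*}
p_{j,k+m(r+2s)}&\geq p_{j,1+ms}\,p_{1,1+mr}\,p_{1,k+ms},\\
p_{1,1+m(r+2s)}&\geq p_{1,j+ms}\,p_{j,k+mr}\,p_{k,1+ms}.
\end{align*}
Hence $\frac1r\log p_{j,k+mr}\to\lambda$ as well.

The series $\sum_{r\geq0}p_{j,k+mr}z^r$ is the $(j,k)$ entry of $\sum_{l\geq0}C(z,q)^l$.
This matrix series converges for $0<z<\zeta(q)$ and diverges for $\zeta(q)<z<1$.
Therefore $\lambda=-\log\zeta(q)$, and the second claim follows by periodicity.
\end{proof}

\section{Entropy of the Serre functor}\label{sec3}

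\subsection{A recursion}

Fix $F\in D^b(X)$, and let $F_j$ and $V_j$ be as in \eqref{eq:twist}.
For $j\leq0$ and $a\in\mathbb{Z}$, put
\begin{equation*}
v_j^a=\dim V_j^a,\qquad \mu_j^a=\dim\Hom^a(L_j,F),\qquad
y_j^a=\sum_{j<k\leq0}\big(e^1_{jk}v_k^a+e^2_{jk}v_k^{a-1}\big).
\end{equation*}
For a coherent sheaf $\mathcal{F}$ on a projective surface and any divisor $D$, we have $h^i(\mathcal{F}(rD))=O(r^2)$ \cite[Example 1.2.33]{Laz}.
Apply this to the cohomology sheaves of $F$.
We find integers $a_1\leq a_2$, independent of $j$, such that
\begin{equation}\label{eq:mu}
\mu_j^a=0\ \text{ for }a\notin[a_1,a_2],\qquad \mu_j^a=O(j^2)\ \text{ as }j\to-\infty.
\end{equation}

Define $Y_j$ by the exact triangle $Y_j\to F\to F_j\to Y_j[1]$.
Then $Y_1=0$, and the octahedral axiom gives exact triangles
\begin{equation}\label{eq:Y}
Y_{j+1}\to Y_j\to V_j\otimes L_j\to Y_{j+1}[1].
\end{equation}
The next lemma says that no cancellation occurs when we map an earlier line bundle to this iterated extension.

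\begin{lem}\label{lem:key}
For all $j\leq0$ and $a\in\mathbb{Z}$, we have $\dim\Hom^{a+1}(L_j,Y_{j+1})=y_j^a$.
\end{lem}

\begin{proof}
Fix $w\in\mathbb{R}$.
We claim that for all $i\leq1$ and $p\in\mathbb{Z}$ there is an exact sequence
\begin{equation}\label{eq:split}
0\to U'\to\cH^p(Y_i)\to U''\to0
\end{equation}
with the following property.
The sheaf $U'$ is an iterated extension of the bundles $V_k^p\otimes L_k$ with $i\leq k\leq0$ and $w_k>w$, and $U''$ is an iterated extension of those with $w_k\leq w$, each bundle being used once.

We use descending induction on $i$, starting from $Y_1=0$.
Assume the claim for $i+1$.
As $\Hom(L_i,L_k)=0$ for $k>i$, there is no nonzero map from $L_i$ to a cohomology sheaf of $Y_{i+1}$.
Thus \eqref{eq:Y} gives short exact sequences
\begin{equation*}
0\to\cH^p(Y_{i+1})\to\cH^p(Y_i)\to V_i^p\otimes L_i\to0.
\end{equation*}
Let $U',U''$ be the sheaves attached to $\cH^p(Y_{i+1})$.
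Then $\cH^p(Y_i)/U'$ is an extension of $V_i^p\otimes L_i$ by $U''$.
If $w_i\leq w$, we keep $U'$ and take this extension as the new $U''$.
If $w_i>w$, then $\Ext^1(L_i,U'')=0$ by Definition \ref{dfn:pure} (1), so the extension splits.
In this case we keep $U''$, and take the preimage of the summand $V_i^p\otimes L_i$ as the new $U'$.
This proves the claim.

Now take $i=j+1$ and $w=w_j$ in \eqref{eq:split}.
By Definition \ref{dfn:pure} (1), the space $\Hom^*(L_j,U')$ lies in degree $1$ and has dimension $\sum_ke^1_{jk}v_k^p$.
Likewise $\Hom^*(L_j,U'')$ lies in degree $2$ and has dimension $\sum_ke^2_{jk}v_k^p$.
Both sums run over $j<k\leq0$.
Every connecting map $\Ext^s(L_j,U'')\to\Ext^{s+1}(L_j,U')$ has zero source or zero target.
Hence
\begin{equation*}
\dim\Ext^s(L_j,\cH^p(Y_{j+1}))=\sum_{j<k\leq0}e^s_{jk}v_k^p\qquad(s=1,2),
\end{equation*}
and these groups vanish for all other $s$.
So the spectral sequence
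\begin{equation*}
E_2^{s,p}=\Ext^s(L_j,\cH^p(Y_{j+1}))\Rightarrow\Hom^{s+p}(L_j,Y_{j+1})
\end{equation*}
occupies two adjacent columns.
It degenerates, and the lemma follows.
\end{proof}

\begin{cor}\label{cor:rec}
For all $j\leq0$, the following hold.
\begin{itemize}
\item[(1)] $y_j^a-\mu_j^{a+1}\leq v_j^a\leq y_j^a+\mu_j^a$ for all $a$.
\item[(2)] $v_j^a=0$ for $a<a_1$, and $v_j^{a_1}\geq\mu_j^{a_1}$.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{lem:key}, the terms of the exact sequence
\begin{equation*}
\Hom^a(L_j,Y_{j+1})\to\Hom^a(L_j,F)\to V_j^a\to\Hom^{a+1}(L_j,Y_{j+1})\to\Hom^{a+1}(L_j,F)
\end{equation*}
have dimensions $y_j^{a-1},\mu_j^a,v_j^a,y_j^a,\mu_j^{a+1}$.
This gives (1).
The vanishing in (2) follows from (1) by descending induction on $j$.
It implies $y_j^{a_1-1}=0$, so the second map above is injective for $a=a_1$.
\end{proof}

Fix $t\in\mathbb{R}$.
Until the end of the proof of Proposition \ref{prop:inverse}, we put $q=e^{-t}$ and evaluate $c_{jk},p_{jk}$ at $q$.
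We write
\begin{equation*}
x_j=\sum_aq^av_j^a=\varepsilon_t(L_j,F_{j+1}).
\end{equation*}

\subsection{Lower bound}

The error terms in Corollary \ref{cor:rec} (1) vanish in high degrees.
We first show that these degrees are always reached.

\begin{lem}\label{lem:escape}
Let $F$ be a nonzero object of $\cA$.
Then there are $k_0\leq0$ and $a_0\geq a_2$ such that $v_{k_0}^{a_0}\neq0$.
\end{lem}

\begin{proof}
Put $\nu^a=\sum_{k\leq0}v_k^a\in\mathbb{Z}_{\geq0}\cup\{\infty\}$.

(Step 1)
We show that $\sum_a\nu^a=\infty$.
Otherwise there is $j_0$ such that $V_j=0$ for all $j\leq j_0$.
Then $F_j\cong F_{j_0+1}$ and $\Hom^*(L_j,F_{j_0+1})=0$ for all $j\leq j_0$.
As $D^b(X)$ has a split-generator, Definition \ref{dfn:pure} (3) shows that finitely many $L_j$ split-generate it.
After tensoring with a power of $\omega$, we may take their indices to be at most $j_0$.
Hence $F_j\cong0$ for all $j\leq j_0$.
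By Lemma \ref{lem:serre}, $S_\cA^{-n}F\cong0$ for large $n$, which is impossible.

(Step 2)
We show that $\nu^a=\infty$ implies $\nu^{a+1}=\infty$.
By \eqref{eq:quad}, for each fixed $k$ the ratio $e^b_{jk}/j^2$ tends to the same positive constant as $j\to-\infty$.
So $\nu^a=\infty$ gives
\begin{equation}\label{eq:super}
\frac1{j^2}\sum_{j<k\leq0}e^b_{jk}v_k^a\to\infty\quad\text{as }j\to-\infty.
\end{equation}

Suppose $b=2$.
The sum in \eqref{eq:super} is then at most $y_j^{a+1}$.
So $v_j^{a+1}\to\infty$ by Corollary \ref{cor:rec} (1) and \eqref{eq:mu}.

Suppose $b=1$.
The sum is then at most $y_j^a$, and the same argument gives $v_j^a/j^2\to\infty$.
By Definition \ref{dfn:pure} (2), we can choose $i<k$ with $e^2_{ik}\neq0$.
As $r\to\infty$, we get
\begin{equation*}
v_{i-mr}^{a+1}\geq y_{i-mr}^{a+1}-\mu_{i-mr}^{a+2}\geq v_{k-mr}^a-O(r^2)\to\infty.
\end{equation*}
In both cases $\nu^{a+1}=\infty$.

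(Step 3)
Suppose that the lemma fails.
By Corollary \ref{cor:rec} (2), $\nu^a$ is then nonzero for only finitely many $a$.
By Step 1, one of the $\nu^a$ is infinite.
By Step 2, so are all later ones, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:lower}
If $F$ is a nonzero object of $\cA$, then
\begin{equation*}
\liminf_{j\to-\infty}\frac m{|j|}\log x_j\geq-\log\zeta(q).
\end{equation*}
\end{prop}

\begin{proof}
Take $k_0,a_0$ as in Lemma \ref{lem:escape}, and put $x_j^+=\sum_{a\geq a_0}q^av_j^a$.
Then $x_{k_0}^+>0$.
For $a\geq a_0$ we have $\mu_j^{a+1}=0$, and so $v_j^a\geq y_j^a$.
Multiplying by $q^a$ and summing over $a\geq a_0$ gives
\begin{equation*}
x_j^+\geq\sum_{j<k\leq0}c_{jk}x_k^+.
\end{equation*}
By \eqref{eq:p} and descending induction, $x_j\geq x_j^+\geq p_{jk_0}x_{k_0}^+$ for all $j\leq k_0$.
Now apply Lemma \ref{lem:chains}.
\end{proof}

\subsection{Upper bound}

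The opposite estimate holds for any object.

\begin{prop}\label{prop:upper}
For every $F\in D^b(X)$,
\begin{equation*}
\limsup_{j\to-\infty}\frac m{|j|}\log x_j\leq-\log\zeta(q).
\end{equation*}
\end{prop}

\begin{proof}
Put $\mu_j=\sum_aq^a\mu_j^a$.
Corollary \ref{cor:rec} (1) gives $x_j\leq\mu_j+\sum_{j<k\leq0}c_{jk}x_k$.
By \eqref{eq:p} and descending induction,
\begin{equation*}
x_j\leq\sum_{j\leq k\leq0}p_{jk}\mu_k.
\end{equation*}
Let $\beta>\zeta(q)^{-1}$, so that $\beta>1$.
By Lemma \ref{lem:chains}, there is a constant $B$ with $p_{jk}\leq B\beta^{(k-j)/m}\leq B\beta^{|j|/m}$ for all $j\leq k\leq0$.
With \eqref{eq:mu}, this gives $x_j=O(|j|^3\beta^{|j|/m})$.
Let $\beta$ tend to $\zeta(q)^{-1}$.
\end{proof}

\begin{prop}\label{prop:inverse}
For every split-generator $G$ and every nonzero object $F$ of $\cA$,
\begin{equation*}
\lim_{n\to\infty}\frac1n\log\varepsilon_t(G,S_\cA^{-n}F)=-2t-\log\zeta(e^{-t}).
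\end{equation*}
\end{prop}

\begin{proof}
As in Step 1 of Lemma \ref{lem:escape}, choose $l$ such that $G_0=L_{-l}\oplus\dots\oplus L_0$ split-generates $D^b(X)$.
Then $\pi G_0$ split-generates $\cA$, so we may assume $G=\pi G_0$.
By adjunction and Lemma \ref{lem:serre},
\begin{equation*}
\varepsilon_t(G,S_\cA^{-n}F)=e^{-2nt}\sum_{i=-mn-l}^{-mn}\varepsilon_t(L_i,F_{1-mn}).
\end{equation*}
The term with $i=-mn$ is $x_{-mn}$.
For the other terms, the triangles \eqref{eq:twist} give
\begin{equation*}
\varepsilon_t(L_i,F_{1-mn})\leq x_i+\sum_{i<k\leq-mn}\varepsilon_t(L_i,L_k)\,x_k.
\end{equation*}
Here $k-i\leq l$, so the coefficients $\varepsilon_t(L_i,L_k)$ are bounded independently of $n$.
Thus there is a constant $B$ such that
\begin{equation*}
x_{-mn}\leq e^{2nt}\varepsilon_t(G,S_\cA^{-n}F)\leq B\sum_{k=-mn-l}^{-mn}x_k.
\end{equation*}
The claim follows from Propositions \ref{prop:lower} and \ref{prop:upper}.
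\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
First let $F$ be the skyscraper sheaf of a point.
We may take $a_1=a_2=0$, and $\mu_j^0=1$ for all $j$.
Corollary \ref{cor:rec} (2) gives $V_{-m}\neq0$, so $F_{1-m}\not\cong0$.
By \eqref{eq:conj} and Lemma \ref{lem:serre}, $F_{1-m}\otimes\omega^{-1}\cong\pi(F\otimes\omega^{-1})$ lies in $\cA$.
Hence $\cA\neq0$.

To pass from $S_\cA^{-1}$ to $S_\cA$, consider $L'_j=L_{m+1-j}^{-1}$.
The collection $(L'_1,\dots,L'_m)$ is exceptional, $L'_{j+m}=L'_j\otimes\omega^{-1}$, and
\begin{equation*}
\Hom^*(L'_j,L'_k)\cong\Hom^*(L_{m+1-k},L_{m+1-j}).
\end{equation*}
So this collection is pure, with $w'_j=-w_{m+1-j}$.
Its chain polynomials are $p'_{jk}=p_{m+1-k,m+1-j}$.
By Lemma \ref{lem:chains}, it has the same function $\zeta$.

Let $\cA'=\langle L'_1,\dots,L'_m\rangle^\perp$.
By Serre duality on $X$, the functor $\mathbb{D}=\mathcal{H}om(-,\omega)$ restricts to an anti-equivalence from $\cA$ to $\cA'$.
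Therefore $\mathbb{D}S_\cA\cong S_{\cA'}^{-1}\mathbb{D}$.
For a split-generator $G$ and a nonzero object $F$ of $\cA$, we obtain
\begin{equation*}
\varepsilon_t(G,S_\cA^{n+1}F)=\varepsilon_{-t}(S_\cA^nF,G)=\varepsilon_{-t}(\mathbb{D}G,S_{\cA'}^{-n}\mathbb{D}F).
\end{equation*}
By Proposition \ref{prop:inverse} for $\cA'$ and $-t$, the exponential growth rate of this quantity is $2t-\log\zeta(e^t)$.
Taking $F=G$ and using Theorem \ref{thm:DHKK} identifies it with $h_t(S_\cA)$.
\end{proof}

\section{Application to Serre dimensions}\label{sec4}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(1)
Put $\lambda(q)=-\log\zeta(q)>0$, so that $h_t(S_\cA)=2t+\lambda(e^t)$.
By Lemma \ref{lem:chains}, $\lambda$ is nondecreasing.
Hence
\begin{equation*}
2t<h_t(S_\cA)\leq2t+\lambda(1)\qquad(t\leq0),
\end{equation*}
and \eqref{eq:sdim} gives $\lsdim\cA=2$.

For large $r$ the polynomial $p_{1,1+mr}$ is nonzero.
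Its degree $\gamma_r\leq mr$ is the largest number of steps of degree $2$ in a chain from $1$ to $1+mr$.
Concatenation of chains shows that $\gamma_r$ is superadditive, so $\gamma_r/r\to\gamma$.
By Definition \ref{dfn:pure} (2) and \eqref{eq:quad}, some such chain has a step of degree $2$.
Thus $\gamma>0$.
The coefficients of $p_{1,1+mr}$ are nonnegative integers, so
\begin{equation*}
q^{\gamma_r}\leq p_{1,1+mr}(q)\leq q^{\gamma_r}p_{1,1+mr}(1)\qquad(q\geq1).
\end{equation*}
By Lemma \ref{lem:chains}, it follows that
\begin{equation*}
(2+\gamma)t\leq h_t(S_\cA)\leq(2+\gamma)t+\lambda(1)\qquad(t\geq0).
\end{equation*}
Hence $\usdim\cA=2+\gamma$.

(2)
For large $r$, the integers $e^1_{j,k+mr}$ and $e^2_{j,k+mr}$ are polynomials in $r$ of degree at most $2$.
Therefore
\begin{equation*}
Q(z,q)=(1-z)^{3m}\det(I-C(z,q))
\end{equation*}
lies in $\mathbb{Z}[z,q]$.
We have $Q(0,q)=1$ because $C(0,q)$ is strictly upper triangular.
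We have $Q(\zeta(q),q)=0$ by the Perron--Frobenius theorem.
So $\zeta$ is an algebraic function, and $\exp h_0(S_\cA)=\zeta(1)^{-1}>1$ is a root of a monic integer polynomial.

(3)
Suppose $S_\cA^aF\cong F[b]$ with $F\not\cong0$; we may assume $a>0$.
Then $\varepsilon_0(G,S_\cA^{an}F)$ does not depend on $n$.
Theorem \ref{thm:B} gives $h_0(S_\cA)=0$, which contradicts (2).
\end{proof}

\section{Examples}\label{sec5}

\subsection{Krah's phantom}

Let $X$ be the blow-up of $\mathbb{P}^2$ in ten very general points, with the notation \eqref{eq:krah}.
We have $K^2=-1$ and $(d_1,\dots,d_{13})=(0,1,\dots,1,3,6)$.
The collection $(\cO_X(M_1),\dots,\cO_X(M_{13}))$ is exceptional and full.

We need two known cases of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture.
They are the ones used in \cite{Kra}.
Write $(\delta;m_1,\dots,m_{10})$ for the divisor $\delta H-\sum m_aE_a$, with exponents denoting repetition.

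\begin{thm}[\cite{DJ}; \cite{CM}, Theorem 0.1 and Proposition 1.4]\label{thm:SHGH}
Let $D=(\delta;m_1,\dots,m_{10})$ with $\delta>0$ and $m_1\geq\dots\geq m_{10}\geq0$.
Then $h^0(D)=\max\{0,\chi(D)\}$ in each of the following cases:
\begin{itemize}
\item[(1)] $\delta\geq m_1+m_2+m_3$ and $m_1\leq11$.
\item[(2)] $m_1=\dots=m_{10}$ and $\delta\geq\frac{174}{55}m_1$.
\end{itemize}
\end{thm}

Such a divisor has $h^2(D)=0$, because $(K-D)\cdot H<0$.
So in both cases $\chi(D)\geq0$ implies $h^1(D)=0$.
We record a standard consequence.

\begin{lem}\label{lem:nef}
The divisor $N=H-6K=(19;6^{10})$ is nef.
\end{lem}

\begin{proof}
We have $19/6>174/55$ and $\chi(nN)=(n-1)(n-2)/2\geq0$.
Hence $h^1(nN)=0$ for all $n\geq1$.
Suppose $\Gamma$ is an integral curve with $N\cdot\Gamma<0$.
For large $n$ we have $H^1(\cO_\Gamma(nN))\neq0$ by Riemann--Roch, and $h^2(nN-\Gamma)=0$.
Then $H^1(\cO_X(nN))$ surjects onto a nonzero space, which is a contradiction.
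\end{proof}

Let $1\leq i,i'\leq13$, and put $\Delta=M_{i'}-M_i$ and $d=d_{i'}-d_i=-K\cdot\Delta$.
We have $\chi(\Delta)-\chi(-\Delta)=d$.
Since the bundles $\cO_X(M_i)$ form an exceptional collection, $\chi(\Delta)$ equals $d$ if $d>0$, equals $1$ if $i=i'$, and equals $0$ otherwise.
The map $D\mapsto-D-2(K\cdot D)K$ is an isometry of $\mathrm{Pic}(X)$.
It fixes $K$ and sends $M_i$ to the class of $L_i$.
So Riemann--Roch gives
\begin{equation}\label{eq:chi}
\chi(L_i,L_{i'+13r})=\chi(\Delta-rK)=\chi(\Delta)+dr-\frac{r(r+1)}2.
\end{equation}
For $d>0$, this equals $(r+1)(2d-r)/2$.

\begin{prop}\label{prop:pure}
The collection $(L_1,\dots,L_{13})$ is pure, with $w_{i+13r}=r-2d_i$ for $1\leq i\leq13$ and $r\in\mathbb{Z}$.
\end{prop}

\begin{proof}
We first check Definition \ref{dfn:pure} (1).
By periodicity it suffices to consider $j=i$ and $k=i'+13r$, where either $r\geq1$, or $r=0$ and $i<i'$.
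Put $s=w_k-w_j=r-2d$.
Then $L_j^{-1}\otimes L_k=\cO_X(D)$ with $D=-\Delta-sK$.
We must show that $h^0(D)=0$ always, that $h^2(D)=0$ if $s>0$, and that $h^1(D)=0$ if $s\leq0$.
Note that $|H\cdot\Delta|\leq2$.

Since $N\cdot K=3$ and $N\cdot\Delta=H\cdot\Delta+6d$, we have $N\cdot D=-H\cdot\Delta-3r$.
This is negative for $r\geq1$, so $h^0(D)=0$ by Lemma \ref{lem:nef}.
For $r=0$, either $H\cdot D=-H\cdot\Delta-6d$ is negative, or $D$ is the difference of two distinct exceptional curves.
Again $h^0(D)=0$.

(Case 1)
Suppose $s>0$.
Then $H\cdot(K-D)=H\cdot\Delta-3(s+1)<0$, so $h^2(D)=0$.

(Case 2)
Suppose $s=0$.
Then $r=2d$, which forces $i<i'$.
Hence $H^*(\cO_X(D))=\Hom^*(\cO_X(M_{i'}),\cO_X(M_i))=0$.

(Case 3)
Suppose $s<0$.
Then $d>0$.
By Serre duality, $h^1(D)=h^1(\Delta-nK)$, where $n=-s-1$ satisfies $0\leq n\leq2d-1$.
If $\Delta=E_a$ and $n=0$, this number is $h^1(E_a)=0$.
Up to a permutation of the points, the remaining possibilities are the following.
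\begin{equation*}
\begin{array}{c|c|c|c}
\Delta&d&\Delta-nK&\text{range}\\\hline
E_a&1&(3;1^9,0)&n=1\\
H-E_a&2&(3n+1;n+1,n^9)&0\leq n\leq3\\
H&3&(3n+1;n^{10})&0\leq n\leq5\\
2H-E_a&5&(3n+2;n+1,n^9)&0\leq n\leq9\\
2H&6&(3n+2;n^{10})&0\leq n\leq11
\end{array}
\end{equation*}
All of them satisfy Theorem \ref{thm:SHGH} (1).
Moreover $\chi(\Delta-nK)=(n+1)(2d-n)/2>0$ by \eqref{eq:chi}.
Hence $h^1(D)=0$.

Condition (2) holds because $K^2=-1$ and $\chi(L_1,L_2)=1>0$.
Finally, $L_{i+26d_i}=\cO_X(-M_i)$.
These thirteen bundles are the duals of a full exceptional collection, so condition (3) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Parts (3) and (4) follow from Proposition \ref{prop:pure}, Theorem \ref{thm:B} and Corollary \ref{cor:C} (3).

(1)
For $j<k$, the polynomial $c_{jk}$ is $q\chi(L_j,L_k)$ if this Euler characteristic is positive, and $-\chi(L_j,L_k)$ otherwise.
By \eqref{eq:chi}, the $(i,i')$ entry of $C(z,q)$ is therefore $f_d$ if $d>0$, is $u$ if $i=i'$, and is $g_{-d}$ otherwise.
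So $C(z,q)$ preserves the space of vectors whose coordinates $2,\dots,11$ are equal, and it acts there by the matrix \eqref{eq:matrix}.
A positive eigenvector of \eqref{eq:matrix} thus gives a positive eigenvector of $C(z,q)$.
Hence the two matrices have the same spectral radius, and Theorem \ref{thm:B} gives the formula.

(2)
By Corollary \ref{cor:C} (1), we must show that $\gamma=3$.
Say that the index $i+13r$, with $1\leq i\leq13$, has level $d_i$ and lies in period $r$.
There are four levels.
By \eqref{eq:chi}, a step of degree $2$ raises the level, and a step which does not raise the level passes to a later period.

A chain from $1$ to $1+13r$ therefore has at most $r$ steps which do not raise the level, and its last step is one of them.
At most three consecutive steps can raise the level.
So the chain has at most $3r$ steps of degree $2$, and $\gamma\leq3$.

On the other hand, \eqref{eq:chi} gives
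\begin{equation*}
c_{1,2}=q,\qquad c_{2,12}=2q,\qquad c_{12,13}=3q,\qquad c_{13,14}=7.
\end{equation*}
Thus $1<2<12<13<14$ is a chain with three steps of degree $2$, and $\gamma=3$.
\end{proof}

\begin{rmk}
The index $2$ in the last chain can be replaced by any of $2,\dots,11$.
So $p_{1,14}(q)\geq420q^3$, and $h_t(S_\cP)\geq5t+\log420$ for all $t$.
The number $420$ is also the dimension of the top Hochschild cohomology group $\mathrm{HH}^5(\cP)$ found in \cite{Kra}.
A numerical evaluation of \eqref{eq:matrix} gives $\exp h_0(S_\cP)\approx1734.2$.
\end{rmk}

\subsection{Fake projective planes}

On surfaces of general type, purity can follow from Kodaira vanishing alone.

\begin{prop}\label{prop:ample}
Let $(L_1,\dots,L_m)$ be an exceptional collection of line bundles on a smooth projective surface $X$.
Assume that $L_j\otimes L_{j+1}^{-1}$ is ample for $1\leq j\leq m$.
Then the collection is pure, and its orthogonal $\cA$ satisfies
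\begin{equation*}
\lsdim\cA=2,\qquad\usdim\cA=2+m.
\end{equation*}
\end{prop}

\begin{proof}
The bundle $L_j\otimes L_k^{-1}$ is ample for all $j<k$.
In particular $\omega_X$ is ample.
By Kodaira vanishing, Definition \ref{dfn:pure} (1) holds with all $w_j=0$.

As $L_1$ is exceptional, $\chi(\cO_X)=1$.
For $j<k$ and $A=c_1(L_j\otimes L_k^{-1})$, we get $e^2_{jk}=1+A\cdot(A+K_X)/2>0$.
This gives condition (2).
It also shows that $1<2<\dots<m+1$ is a chain with $m$ steps of degree $2$, so $\gamma=m$.

If $\omega_X^n$ is very ample, then $\cO_X\oplus\omega_X^n\oplus\omega_X^{2n}$ split-generates $D^b(X)$ \cite[Theorem 4]{Orl}.
Tensoring with $L_1$ gives condition (3).
Now apply Corollary \ref{cor:C} (1).
\end{proof}

Let $X$ be a fake projective plane.
Its divisors modulo numerical equivalence are generated by an ample class $H$ with $H^2=1$ and $K_X\equiv3H$.
On several such surfaces, exceptional collections of line bundles with numerical classes $(0,-H,-2H)$ were constructed by Fakhruddin \cite{Fak} and by Galkin--Katzarkov--Mellit--Shinder \cite{GKMS}.
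Their orthogonals have vanishing Hochschild homology.

\begin{prop}
Let $\cA$ be the orthogonal of an exceptional collection of line bundles with numerical classes $(0,-H,-2H)$ on a fake projective plane.
Then
\begin{equation*}
h_t(S_\cA)=2t-3\log\Big(1-(1+e^{-t})^{-1/3}\Big),
\end{equation*}
and every nonzero object of $\cA$ grows at this rate.
The Serre dimensions of $\cA$ are $2$ and $5$.
\end{prop}

\begin{proof}
The numerical class of $L_j$ is $(1-j)H$, so Proposition \ref{prop:ample} applies with $m=3$.
For $k\geq1$ we have $c_{j,j+k}(q)=q(k+1)(k+2)/2$.
Therefore
\begin{equation*}
\sum_{k\geq0}p_{j,j+k}(q)y^k=\frac1{1-q\big((1-y)^{-3}-1\big)}.
\end{equation*}
The radius of convergence of this series is $1-(1+q^{-1})^{-1/3}$.
By Lemma \ref{lem:chains}, it also equals $\zeta(q)^{1/3}$.
The claim now follows from Theorem \ref{thm:B}.
\end{proof}

\begin{thebibliography}{FFHKL}

\bibitem[BBKS]{BBKS}
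C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Katzarkov and P.~Sosna, {\em Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. 17 (2015), arXiv:1210.0343.

\bibitem[CM]{CM}
C.~Ciliberto and R.~Miranda, {\em Homogeneous interpolation on ten points}, J. Algebraic Geom. 20 (2011).

\bibitem[DHKK]{DHKK}
G.~Dimitrov, F.~Haiden, L.~Katzarkov and M.~Kontsevich, {\em Dynamical systems and categories}, Contemp. Math. 621 (2014).

\bibitem[DJ]{DJ}
M.~Dumnicki and W.~Jarnicki, {\em New effective bounds on the dimension of a linear system in $\mathbb{P}^2$}, J. Symbolic Comput. 42 (2007).

\bibitem[EL]{EL}
A.~Elagin and V.~Lunts, {\em Three notions of dimension for triangulated categories}, J. Algebra 569 (2021).

\bibitem[Fak]{Fak}
N.~Fakhruddin, {\em Exceptional collections on 2-adically uniformized fake projective planes}, Math. Res. Lett. 22 (2015).

\bibitem[FFHKL]{FFHKL}
Y.-W.~Fan, S.~Filip, F.~Haiden, L.~Katzarkov and Y.~Liu, {\em On pseudo-Anosov autoequivalences}, Adv. Math. 384 (2021).

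\bibitem[GKMS]{GKMS}
S.~Galkin, L.~Katzarkov, A.~Mellit and E.~Shinder, {\em Derived categories of Keum's fake projective planes}, Adv. Math. 278 (2015).

\bibitem[GO]{GO}
S.~Gorchinskiy and D.~Orlov, {\em Geometric phantom categories}, Publ. Math. IH\'ES 117 (2013), arXiv:1209.6183.

\bibitem[Kim]{Kim}
J.~Kim, {\em Computation of categorical entropy via spherical functors}, arXiv preprint (2021).

\bibitem[Kra]{Kra}
J.~Krah, {\em A phantom on a rational surface}, Invent. Math. 235 (2024), arXiv:2304.01269.

\bibitem[Kuz]{Kuz}
A.~Kuznetsov, {\em Height of exceptional collections and Hochschild cohomology of quasiphantom categories}, J. Reine Angew. Math. 708 (2015).

\bibitem[KP]{KP}
A.~Kuznetsov and A.~Perry, {\em Serre functors and dimensions of residual categories}, arXiv:2109.02026.

\bibitem[Laz]{Laz}
R.~Lazarsfeld, {\em Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mat]{Mat}
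A.~Mattoo, {\em Objects of a phantom on a rational surface}, arXiv:2510.26107.

\bibitem[Orl]{Orl}
D.~Orlov, {\em Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. 9 (2009).

\bibitem[Ouc]{Ouc}
G.~Ouchi, {\em On entropy of spherical twists}, with an appendix by A.~Bayer, Proc. Amer. Math. Soc. 148 (2020).

\end{thebibliography}

\end{document}
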